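\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Infinitesimal displacement and the coisotropic core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which closed submanifolds of a symplectic manifold admit a nowhere tangent Hamiltonian vector field. There are exactly two obstructions.

The first is topological: the normal bundle must have a nowhere vanishing section. The second is dynamical: no non-empty subset of the submanifold may be preserved by all the Hamiltonians that vanish on the submanifold.

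This extends theorems of Laudenbach--Sikorav, Polterovich and G\"urel to arbitrary closed submanifolds. We also answer a question of Brendel, Chass\'e and C\^ot\'e on uncountable Hamiltonian packings.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^{2n},\omega)$ be a symplectic manifold and let $N\subset M$ be a non-empty closed submanifold of positive codimension. Ambient manifolds have no boundary, and ``closed submanifold'' means compact and without boundary. One calls $N$ \emph{infinitesimally displaceable} if some Hamiltonian vector field $X_H$ is nowhere tangent to $N$. The images of $N$ under the flow of $H$ for small times are then pairwise disjoint. Hence $N$ has zero displacement energy. It also has an \emph{uncountable packing}, that is, uncountably many pairwise disjoint images under compactly supported Hamiltonian diffeomorphisms.

\begin{question}\label{q-main}
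Which closed submanifolds are infinitesimally displaceable?
\end{question}

An obvious necessary condition is that the normal bundle of $N$ have a nowhere vanishing section. Assume that it does, and that $N$ is connected. If $\dim N=n$, then $N$ is infinitesimally displaceable exactly when it is not Lagrangian. This is the theorem of Laudenbach and Sikorav \cite{LS}; see also Polterovich \cite{P}. In arbitrary dimension, G\"urel \cite{G} proved that $N$ is infinitesimally displaceable if it is \emph{nowhere coisotropic}, meaning that $T_xN^\omega\not\subset T_xN$ for every $x\in N$. Usher \cite{U} studied the weaker, Hofer-geometric form of this flexibility.

These results leave Question~\ref{q-main} open for submanifolds of dimension greater than $n$ which are coisotropic at some points and not at others. The gap was pointed out again recently by Brendel, Chass\'e and C\^ot\'e. They showed that for $\dim N\le n$ infinitesimal displaceability is equivalent to the existence of an uncountable packing, and they asked the following.

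\begin{question}[{\cite[Section 4]{BCC}}]\label{q-BCC}
Suppose that $\dim N\ge n$ and that the normal bundle of $N$ has a nowhere vanishing section. Is it true that $N$ has an uncountable packing if and only if it is not coisotropic?
\end{question}

We answer both questions. Define the \emph{coisotropic core} of $N$, denoted $\core(N)$, to be the largest subset of $N$ which is invariant under the Hamiltonian flow of every $F\in C^\infty_c(M)$ with $F|_N=0$. The vectors $X_F(x)$ for such $F$ fill out $T_xN^\omega$. Thus $N$ is coisotropic at each point of its core, and $\core(N)=N$ exactly when $N$ is coisotropic.

\begin{thm}\label{thm-intro}
A closed submanifold $N\subset(M,\omega)$ is infinitesimally displaceable if and only if its normal bundle has a nowhere vanishing section and $\core(N)=\emptyset$.
\end{thm}

Nothing is assumed about $M$, about the rank of $\omega|_N$, or about the set of coisotropic points of $N$. As for Question~\ref{q-BCC}, the ``only if'' part is true, while the ``if'' part fails in every dimension $n<\dim N\le 2n-2$ (Theorem~\ref{thm-packing}).

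The proofs in \cite{LS,G} look for a section of $TN^\omega$ with no complete trajectory in $N$, and then take a Lyapunov function for it, following Sullivan \cite{Su}. In the nowhere coisotropic case a small perturbation of any nowhere vanishing section will do. This fails in general. Over an open set of coisotropic points the section is tangent to $N$, and its recurrence can survive all small perturbations.

We proceed in two steps instead. First we make a large modification of the section, after which all recurrence passes near finitely many small discs transverse to $TN^\omega$. Then we slide these discs off $N$ along an extension of $TN^\omega$. The extension need not be integrable, so sliding does not preserve it. However, a logarithmic cut-off makes the error $C^0$-small, and the first step tolerates such errors.

The first step borrows two devices from Wilson's plug construction \cite{W}: a finite system of disjoint cross-sections, and a modification which is undone by its mirror image. The second adapts the classical method of pushing singularities out of an open manifold \cite{Gr}. For foliations, Bertelson \cite{B} proved an $h$-principle of this kind, assuming the existence of a suitable proper function without leafwise local maxima.

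Section~\ref{sec-results} contains the full statements and a discussion. Section~\ref{sec-core} collects the properties of the core. The proofs occupy Sections~\ref{sec-distr} and~\ref{sec-sympl}.

\section{The main results}\label{sec-results}

\subsection{Functions without critical points along a distribution}

Let $M$ be any manifold and let $E\subset TM$ be a smooth distribution of rank $k\ge1$. An \emph{$E$-path} is a concatenation of finitely many smoothly embedded arcs tangent to $E$; constant paths are allowed. A set is \emph{saturated} if every $E$-path which starts in it stays in it. For a compact set $K\subset M$, let $\core_E(K)$ be the set of all $x\in K$ such that every $E$-path starting at $x$ stays in $K$.

\begin{thm}\label{thm-distr}
For a compact set $K\subset M$ the following are equivalent.
\begin{enumerate}
\item[(A)] There is $H\in C_c^\infty(M)$ such that $dH|_{E_x}\ne0$ for all $x\in K$.
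\item[(B)] The bundle $E|_K$ has a nowhere vanishing continuous section, and $\core_E(K)=\emptyset$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec-distr}.

\subsection{Submanifolds of symplectic manifolds}

Let $N\subset(M,\omega)$ be a closed submanifold of positive codimension and let $K\subset N$ be compact. Write $\core(N,K)$ for the largest subset of $K$ invariant under the flows of all $F\in C_c^\infty(M)$ with $F|_N=0$. Theorem~\ref{thm-intro} is the case $K=N$ of the following statement.

\begin{thm}\label{thm-sympl}
There is a Hamiltonian $H$ with $X_H(x)\notin T_xN$ for all $x\in K$ if and only if the normal bundle of $N$ has a nowhere vanishing section over $K$ and $\core(N,K)=\emptyset$.
\end{thm}

Stabilization removes the topological condition and leaves the dynamical one unchanged.

\begin{cor}\label{cor-stable}
The submanifold $N\times S^1\subset M\times T^*S^1$, where $S^1$ is the zero section, is infinitesimally displaceable if and only if $\core(N)=\emptyset$.
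\end{cor}

Both statements are proved in Section~\ref{subsec-pf-sympl}.

\begin{rem}
A nowhere coisotropic submanifold has empty core, so we recover the theorem of \cite{G}. If $\dim N=n$, then $TN^\omega=TN$ along the core. The core is therefore open in $N$ as well as compact, and we recover the theorem of \cite{LS}.
\end{rem}

\subsection{Iterated Poisson brackets}

Let $N^{(\infty)}\subset N$ be the set of points at which all the brackets
\begin{equation}\label{eq-brackets}
\{F_1,\{F_2,\dots,\{F_{r-1},F_r\}\dots\}\},\qquad r\ge2,\quad F_i|_N=0,
\end{equation}
vanish. The hypothesis of \cite{G} says that at each point of $N$ some bracket with $r=2$ is non-zero.

\begin{prop}\label{prop-brackets}
One has $\core(N)\subset N^{(\infty)}$. If $M$, $\omega$ and $N$ are real analytic, then $\core(N)=N^{(\infty)}$.
\end{prop}

This is proved in Section~\ref{subsec-pf-brackets}. Combining it with Theorem~\ref{thm-intro} gives a pointwise test.

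\begin{cor}
Suppose that the normal bundle of $N$ has a nowhere vanishing section. If at each point of $N$ some bracket \eqref{eq-brackets} is non-zero, then $N$ is infinitesimally displaceable. In the real analytic case the converse also holds. \qed
\end{cor}

\subsection{Uncountable packings}

\begin{thm}\label{thm-packing}
Let $(M^{2n},\omega)$ be a symplectic manifold.
\begin{enumerate}
\item[(A)] A closed submanifold with empty core and a nowhere vanishing normal field has an uncountable packing.
\item[(B)] A submanifold which contains a non-empty closed coisotropic submanifold of $M$ has no uncountable packing.
\item[(C)] For each $m$ with $n<m\le 2n-2$ there is a closed connected $m$-dimensional submanifold of $M$ with trivial normal bundle which is not coisotropic and has no uncountable packing.
\item[(D)] For each such $m$ there is a closed connected $m$-dimensional submanifold of $M$ with trivial normal bundle which has an uncountable packing and is not infinitesimally displaceable.
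\end{enumerate}
\end{thm}

Part (A) is immediate from Theorem~\ref{thm-intro}. The other parts, proved in Section~\ref{subsec-pf-packing}, are much easier. Part (B) combines the separability argument of \cite{BCC} with a known theorem on leafwise intersections. Part (C) rests on the familiar observation that a non-coisotropic submanifold may contain a rigid one (cf.\ \cite{G}).

\subsection{Discussion and open questions}

For connected $N$ with $\dim N\le n$ and a nowhere vanishing normal field, the three properties
\[
\text{empty core}\ \Longrightarrow\ \text{uncountable packing}\ \Longrightarrow\ \text{not coisotropic}
\]
are equivalent. By Theorem~\ref{thm-packing}, the two implications hold in all dimensions, and both are strict for $n<\dim N\le2n-2$. Thus Questions~\ref{q-main} and~\ref{q-BCC} are settled, but we do not obtain an intrinsic description of the middle property. In the example for part (D) the displacing vector field has a cubic tangency with $N$. This suggests that such a description must involve higher order information along the core.

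\begin{question}
Which closed real analytic submanifolds with non-empty core have an uncountable packing?
\end{question}

\section{The core and its properties}\label{sec-core}

In this section and the next, $E$ is a distribution of rank $k$ on a manifold $M$, and $d=\dim M-k$. A \emph{transversal} is a $d$-dimensional submanifold which is everywhere transverse to $E$. We write $\phi^s_Y$ for the flow of a vector field $Y$, and we fix a Riemannian metric on $M$.

\begin{lemma}\label{lem-basic}\
\begin{enumerate}
\item[(A)] A set is saturated if and only if it is invariant under the flows of all compactly supported sections of $E$.
\item[(B)] If $\Omega$ and $V$ are open, then the set of points that can be joined to $V$ by an $E$-path in $\Omega$ is open.
\item[(C)] The set $\core_E(K)$ is compact, and it is the largest saturated subset of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedded arc tangent to $E$ is a piece of a trajectory of a compactly supported section of $E$. Conversely, a finite piece of a trajectory of such a section is an $E$-path. This gives (A). Part (B) then follows from the continuity of flows. Part (C) follows from the definition and from (B) with $\Omega=M$ and $V=M\setminus K$.
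\end{proof}

\begin{lemma}\label{lem-step}
Let $Y_1,\dots,Y_k$ be vector fields on an open set and let $Z$ be a relatively closed subset of it. Suppose that $Z$ is invariant under the local flow of $\sum c_iY_i$ for all constants $c_i$. Then it is invariant under the local flow of $\sum a_iY_i$ for all smooth functions $a_i$.
\end{lemma}

\begin{proof}
A trajectory $\gamma$ solves $\dot\gamma=\sum\alpha_i(s)Y_i(\gamma)$ with $\alpha_i=a_i\circ\gamma$. Approximate the $\alpha_i$ uniformly by step functions. If $\gamma(0)\in Z$, the corresponding solutions stay in $Z$ and converge to $\gamma$.
\end{proof}

The next lemma is the criterion of \cite{Su,LS}. We include its short proof.

\begin{lemma}\label{lem-lyap}
Let $X$ be a compactly supported vector field. If a compact set $K$ contains no complete trajectory of $X$, then there is $H\in C_c^\infty(M)$ with $dH(X)>0$ on $K$.
\end{lemma}

\begin{proof}
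Let $x\in K$. There is $\tau>0$ with $\phi_X^\tau(x)\notin K$, for otherwise the forward limit set of $x$ would contain a complete trajectory in $K$. Choose $b\in C^\infty_c(M)$ with $b\ge0$, $b(x)>0$ and $\phi_X^\tau(\supp b)\cap K=\emptyset$. The function $h=\int_0^\tau b\circ\phi_X^{-s}\,ds$ satisfies $dh(X)=b-b\circ\phi_X^{-\tau}$, which equals $b$ on $K$. Take for $H$ a finite sum of such functions.
\end{proof}

\begin{lemma}\label{lem-avoid}
Let $k\ge2$, and let $\Omega$ and $V$ be open. Let $P\subset\Omega$ be a finite union of sets, each closed in $\Omega$ and contained in a transversal. If $x\in\Omega\setminus P$ can be joined to $V$ by an $E$-path in $\Omega$, then it can be joined to $V$ by an $E$-path in $\Omega\setminus P$.
\end{lemma}

\begin{proof}
Deleting the sets from $\Omega$ one at a time, we may assume that there is only one. Let $O$ be the set of points reached from $x$ by $E$-paths in $\Omega\setminus P$, and let $\overline O$ be its closure in $\Omega$. It suffices to show that every embedded arc $\gamma$ tangent to $E$ which starts at a point $p\in\overline O$ stays in $\overline O$ for a short time. Indeed, $\overline O$ is then saturated in $\Omega$. Hence it meets $V$, and so does $O$.

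Near $p$ choose a map $w$ to $\R^k$ such that $dw|_E$ is an isomorphism and $P\subset\{w=0\}$. Paths in $\R^k$ can then be lifted locally to paths tangent to $E$ by solving an ordinary differential equation. Shorten $\gamma$ so that it lies in this neighborhood, and take $p_\nu\in O$ with $p_\nu\to p$.

Since $k\ge2$, we can approximate $w\circ\gamma$, uniformly together with its derivative, by polygonal paths which start at $w(p_\nu)$ and miss $0$ at all positive times. For large $\nu$ their lifts starting at $p_\nu$ exist, and they converge to $\gamma$. These lifts are $E$-paths in $\Omega\setminus P$, so they lie in $O$.
\end{proof}

\section{Distributions -- proofs}\label{sec-distr}

In Sections~\ref{subsec-screens}--\ref{subsec-slide} we assume that $k\ge2$, and we fix a compactly supported section $X$ of $E$. Distributions are given the topology of $C^0$-convergence on compact sets.

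\subsection{Screens}\label{subsec-screens}

An \emph{adapted chart} is a chart with coordinates $(z,y,t)\in\R^d\times\R^{k-1}\times\R$ such that, writing $w=(y,t)$:
\begin{enumerate}
\item[(i)] $dt(X)=1$;
\item[(ii)] $E=\ker(dz-A\,dw)$ for a matrix-valued function $A$ vanishing on $\{y=0\}$;
\item[(iii)] the radial field $R=\sum y_i\partial_{y_i}$ is tangent to $E$.
\end{enumerate}
Any function $t$ with $dt(X)=1$ near a point $p$ is the last coordinate of an adapted chart in which $z(p)=0$ and $y(p)=0$. To see this, take a local frame $Y_1,\dots,Y_{k-1}$ of $E\cap\ker dt$. Take also a parametrized transversal $\sigma$ lying in $\{t=t(p)\}$, with $\sigma(0)=p$. The chart is given by
\[
(z,y,t)\longmapsto \phi^1_{\sum y_iY_i}\circ\phi_X^{\,t-t(p)}\big(\sigma(z)\big).
\]

A \emph{screen} is a subset $S=Z\times D\times\{\tau\}$ of an adapted chart, where $Z\subset\R^d$ is compact and $D\subset\R^{k-1}$ is a closed ball centered at $0$. We call $Z$ its \emph{base}, $\tau$ its \emph{level}, $\Int Z\times\Int D\times\{\tau\}$ its \emph{interior}, and $Z\times\{0\}\times\{\tau\}$ its \emph{axis}. By (ii), the axis lies in a transversal.

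A finite family of pairwise disjoint screens \emph{blocks} a compact set $L$ if for each $x\in L$ there is $s\in(-1,1)$ such that $\phi^s_X(x)$ lies in the interior of one of the screens.

\begin{lemma}\label{lem-screens}
Suppose that $X$ has no zeros on a compact set $L$, and let $U$ be an open neighborhood of $L$. Then $L$ is blocked by a family of screens in $U$ whose bases are balls centered at $0$. Moreover, each point of $L$ reaches the interior of one of them along a piece of trajectory contained in $U$.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many embedded flow boxes $\phi_X^{[-\epsilon,\epsilon]}(\Sigma_j)\subset U$, where $\epsilon<1/2$ and each $\Sigma_j$ is a compact disc of codimension one transverse to $X$. We treat the boxes one after another.

Let $t$ be the flow time on a slight enlargement of the $j$-th box. The trajectory of a point of $\Sigma_j$ meets the screens constructed so far in finitely many points of the box. Choose a different point on it with $|t|<\epsilon$. Center at this point a small screen in $U$, disjoint from the earlier ones, using an adapted chart with last coordinate $t$.

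Project the interiors of these screens along $X$. Finitely many of the projections cover $\Sigma_j$. They still do so after small changes of the levels, and we use such changes to make the levels distinct. The new screens are then pairwise disjoint.
\end{proof}

\subsection{Concentrating the recurrence near the axes}

\begin{prop}\label{prop-funnel}
Suppose that the screens $S_a=Z_a\times D_a\times\{\tau_a\}$ block a compact set $L$, and let $T$ be the union of their axes. Then $E$ has an open neighborhood $\cU$ with the following property. For every smooth distribution $E'\in\cU$ and every compact set $K'\subset L\setminus T$ there is $H\in C^\infty_c(M)$ with $dH|_{E'}\ne0$ at all points of $K'$.
\end{prop}

It is essential that $\cU$ does not depend on $K'$.

\begin{proof}
\emph{Step 1: the choice of $\cU$.} A transverse crossing of a hypersurface persists under $C^0$-small perturbations of a path. Since $L$ is compact, there are $\delta>0$ and compact sets $S_a^-$ in the interiors of the $S_a$ with the following property:
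\begin{itemize}
\item[$(*)$] if $x\in L$, then every continuous path which is $\delta$-close to $s\mapsto\phi^s_X(x)$ on $[-1,1]$ meets $\bigcup_a S_a^-$.
\end{itemize}
Fix pairwise disjoint open neighborhoods $W_a$ of the $S_a$, relatively compact in their charts. For $E'$ close to $E$, let $X'$ be the orthogonal projection of $X$ to $E'$. On $W_a$, let $R'$ be the section of $E'$ with $dw(R')=dw(R)$. By (ii) and (iii), $|dz(R')|\le\eta|y|$, where $\eta\to0$ as $E'\to E$.

Along the flow of $-R'$ the coordinate $t$ is constant and $y(s)=e^{-s}y(0)$. Hence $z$ changes in total by at most $\eta|y(0)|$. We can therefore choose $\cU$ so that for all smooth $E'\in\cU$:
\begin{enumerate}
\item[(a)] the trajectories of $X$ and $X'$ through any point of $L$ are $\delta/2$-close on $[-1,1]$;
\item[(b)] $dt(X')\ge1/2$ on each $W_a$;
\item[(c)] the forward trajectories of $-R'$ starting in $S_a^-$ stay in $S_a$.
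\end{enumerate}
Here (a) follows from Gronwall's inequality with the Lipschitz constant of $X$.

\medskip\noindent
\emph{Step 2: the modified vector field.} Fix $E'\in\cU$ and $K'$. Let $\chi_a\in C^\infty_c(W_a)$ be equal to $1$ on $S_a$. Define a section $Y$ of $E'$ by $Y=-\lambda\chi_aR'$ on $W_a$ and $Y=0$ elsewhere. By (c), the set $\phi^1_Y(S_a^-)$ lies in any given neighborhood of $T$ once the constant $\lambda$ is large. Fix $\lambda$ so that
\begin{equation}\label{eq-miss}
\phi^1_Y(S_a^-)\cap K'=\emptyset\qquad\text{for all }a.
\end{equation}

Let $\beta:\R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\beta(0)=1$. For $\epsilon>0$ put $u=\beta((t-\tau_a)/\epsilon)$ on $W_a$, and define
\[
\psi=\phi^1_{uY},\qquad X''=X'+du(X')\,Y.
\]
The field $X''$ is a compactly supported section of $E'$. As $dt(Y)=0$, we have $\psi(p)=\phi_Y^{u(p)}(p)$. In particular $\psi=\phi_Y^1$ on each $S_a$.

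Set $\widetilde X=\psi^*X''$. We claim that for $p\in W_a$
\begin{equation}\label{eq-pullback}
\widetilde X(p)=\big((\phi_Y^s)^*X'\big)(p),\qquad\text{where } s=u(p).
\end{equation}
Denote the right-hand side by $\xi$. The flow of $Y$ preserves $t$, and hence $u$, so $du(\xi)=du\big(X'(\psi(p))\big)$. Thus
\[
d\psi(\xi)=d\phi_Y^s(\xi)+du(\xi)\,Y(\psi(p))=X''(\psi(p)),
\]
which proves the claim.

By \eqref{eq-pullback} and (b), the field $\widetilde X$ is bounded independently of $\epsilon$, and $dt(\widetilde X)\ge1/2$ on each $W_a$. Outside the slabs $\supp\chi_a\cap\{|t-\tau_a|\le\epsilon\}$ we have $\widetilde X=X'$ and $\psi=\mathrm{id}$.

\medskip\noindent
\emph{Step 3: there is no recurrence in $K'$.} There is $\theta>0$, independent of $\epsilon$, such that a trajectory of $\widetilde X$ remains in $W_a$ for time $\theta$ after any visit to $\supp\chi_a$. During this time $t$ increases with speed at least $1/2$, so at most $4\epsilon$ of it is spent in the slab. Hence any trajectory of $\widetilde X$ spends time $O(\epsilon)$ in the slabs during $[-1,1]$. By Gronwall's inequality, for small $\epsilon$ the trajectories of $\widetilde X$ and $X'$ through any point of $L$ are $\delta/2$-close on $[-1,1]$.

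Suppose that $\gamma$ is a complete trajectory of $X''$ in $K'$. Then $\widetilde\gamma=\psi^{-1}\circ\gamma$ is a trajectory of $\widetilde X$. For small $\epsilon$ it does not stay in the slabs. After a shift of time we thus have $\widetilde\gamma(0)=\gamma(0)\in L$. By (a) and $(*)$, the path $\widetilde\gamma$ meets some $S_a^-$. Hence $\gamma$ meets $\psi(S_a^-)=\phi^1_Y(S^-_a)$, contrary to \eqref{eq-miss}.

Lemma~\ref{lem-lyap} now gives $H$ with $dH(X'')>0$ on $K'$.
\end{proof}

\subsection{Sliding a transversal}\label{subsec-slide}

\begin{prop}\label{prop-slide}
Let $B$ be a transversal diffeomorphic to an open ball and let $Y$ be a compactly supported section of $E$. Suppose that $c(z,s)=\phi_Y^s(z)$ is an embedding of $B\times(-\epsilon,1+\epsilon)$ and that each $c(B\times\{s\})$ is a transversal. Let $P\subset B$ be compact, and let $U$ be a neighborhood of the trace $c(P\times[0,1])$. Then there are diffeomorphisms $g_\nu$, $\nu\in\mathbb N$, compactly supported in $U$, such that
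\[
g_\nu|_P=\phi^1_Y|_P,\qquad g_\nu^*E\to E\quad\text{as }\nu\to\infty.
\]
Suppose in addition that $V$ is an open set with smooth boundary, and that $Y$ points strictly into $V$ at every point where the trace meets $\partial V$. Then we can also arrange that $g_\nu(V)\subset V$.
\end{prop}

\begin{proof}
Complete $Y$ to a frame $Y,e_1,\dots,e_{k-1}$ of $E$ along the image of $c$. The $e_i$ span a complement to the tangent bundle of this image. Hence
\[
(z,s,v)\longmapsto\exp_{c(z,s)}\Big(\sum v_ie_i\Big)
\]
defines coordinates near the trace. On $\{v=0\}$ we have $\partial_s=Y$ and $E=\ker dz$. Near the trace, therefore,
\[
E=\ker\vartheta,\qquad\vartheta=dz-a\,ds-b\,dv,\qquad a,b=O(|v|),
\]
where $\vartheta$ takes values in $\R^d$. Shrink $U$ so that it lies in this region. If $V$ is given, shrink $U$ further so that $\partial_s$ points strictly into $V$ along $U\cap\partial V$.

Choose a smooth function $\chi(z,s)\ge0$ which equals $1$ on $P\times[0,1]$ and has compact support in $c^{-1}(U)$. Choose a smooth function $\kappa:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
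\[
u_\nu(v)=\kappa\big(\nu^{-1}\log(\nu|v|)\big).
\]
Then $u_\nu=1$ near $0$, $u_\nu=0$ for $|v|\ge1/\nu$, and $|v|\,|du_\nu|=O(1/\nu)$.

For large $\nu$ the field $u_\nu(v)\chi(z,s)\partial_s$ is compactly supported in $U$. Let $g_\nu$ be its time-one map. It agrees with $\phi^1_Y$ on $P$. It maps $V$ into itself, because it moves points forward along the trajectories of $\partial_s$.

Let $\Gamma(z,\cdot,\lambda)$ be the time-$\lambda$ map of $\chi(z,\cdot)\partial_s$. The first derivatives of $\Gamma$ are bounded for $0\le\lambda\le1$, and
\[
g_\nu(z,s,v)=\big(z,\Gamma(z,s,u_\nu(v)),v\big).
\]
Consequently
\[
g_\nu^*\vartheta=dz-(a\circ g_\nu)\big(\Gamma_z\,dz+\Gamma_s\,ds+\Gamma_\lambda\,du_\nu\big)-(b\circ g_\nu)\,dv .
\]
Since $g_\nu$ preserves $v$, on the support of $g_\nu$ we get
\[
g_\nu^*\vartheta-\vartheta=O\big(|v|+|v|\,|du_\nu|\big)=O(1/\nu).
\]
Hence $g_\nu^*E\to E$.
\end{proof}

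\subsection{Proof of Theorem~\ref{thm-distr}}

Assume (A). The orthogonal projection of $\nabla H$ to $E$ has no zeros on $K$. If the core were non-empty, the restriction of $H$ to it would attain a maximum at some point $x$. By Lemma~\ref{lem-basic}, the trajectory through $x$ of every compactly supported section of $E$ stays in the core. Thus $dH|_{E_x}=0$, a contradiction. This proves (B).

Assume (B). Choose a smooth compactly supported section $X$ of $E$ and a relatively compact open set $\Omega\supset K$ such that $X$ has no zeros on $\overline\Omega$.

If $k=1$, the closure of a complete trajectory of $X$ in $K$ would be saturated, by Lemma~\ref{lem-step}. So there is no such trajectory, and Lemma~\ref{lem-lyap} gives (A).

Let $k\ge2$. We will block $\overline\Omega$ by screens and slide their axes off $K$ one at a time. No slide may disturb the axes still in place, or bring back those already removed. Steps 1--3 arrange this.

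\medskip\noindent
\emph{Step 1: a destination for the axes.} Each point of $K$ is the start of an $E$-path leaving $K$. By stopping early, we may assume that the path lies in $\Omega$ and ends in $\Omega\setminus K$. By Lemma~\ref{lem-basic}(B) and compactness, there is a compact set $L\subset\Omega\setminus K$ to which every point of $K$ can be joined in $\Omega$.

Use Lemma~\ref{lem-screens} to block $L$ by screens in $\Omega\setminus K$, and let $Q$ be the union of their axes. For such a screen, with base $\{|z|\le r\}$, translate $t$ so that the level is $0$, and consider the ellipsoid
\[
\{|z|^2+\epsilon^{-2}|w|^2<r^2\}.
\]
For small $\epsilon$ these ellipsoids have pairwise disjoint closures in $\Omega\setminus K$. Let $V$ be their union. By (ii), at a boundary point of an ellipsoid $E$ is tangent to the boundary only if $w=-\epsilon^2A^{\mathsf T}z$. Since $A=O(|w|)$, for small $\epsilon$ this forces $w=0$. Thus
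\begin{equation}\label{eq-transverse}
E\text{ is transverse to }\partial V\text{ at every point of }\partial V\setminus Q .
\end{equation}
Every point of $K$ can be joined to $V$ by an $E$-path in $\Omega$. Namely, go to $L$, then along $\pm X$ to the interior of a screen, and then radially to its axis.

\medskip\noindent
\emph{Step 2: the routes.} Block $\overline\Omega$ by screens $S_a=Z_a\times D_a\times\{\tau_a\}$, with axes $T_a$, and put $T=\bigcup T_a$. Let $x\in T_a\cap K$. We claim that there is an $E$-path in $\Omega$ starting at $x$, made of embedded arcs $\gamma_1,\dots,\gamma_l$ parametrized by $[0,1]$, such that:
\begin{itemize}
\item $\gamma_1(s)=(z(x),sy_0,\tau_a)\in S_a$ for a small vector $y_0\ne0$;
\item $\gamma_2,\dots,\gamma_l$ are disjoint from $T$;
\item $\gamma_1,\dots,\gamma_{l-1}$ are disjoint from $\overline V$, while $\gamma_l$ meets $\partial V$ once, transversally, and ends in $V$.
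\end{itemize}
Indeed, $\gamma_1(1)\notin T\cup Q$, and this point can be joined to $V$ in $\Omega$ by going back to $x$ first. By Lemma~\ref{lem-avoid} it can be joined to $V$ in $\Omega\setminus(T\cup Q)$. Let $p$ be the first point of this path in $\overline V$. By \eqref{eq-transverse}, some section of $E$ points strictly into $V$ at $p$. Stop the path just before $p$, and follow this section for a short time. This proves the claim.

Next we extend each $\dot\gamma_i$ to a compactly supported section $Y_i$ of $E$. Let $\Pi_0=\ker dw$ at $x$; this is a complement to $E_x$. Suppose that a complement $\Pi_{i-1}$ to $E$ at $\gamma_i(0)$ is given. Choose a map $\pi$ from a neighborhood of $\gamma_i$ to $\R^k$ such that:
\begin{itemize}
\item $d\pi|_E$ is an isomorphism;
\item $\ker d\pi=\Pi_{i-1}$ at $\gamma_i(0)$;
\item $\pi\circ\gamma_i$ has constant velocity $e$.
\end{itemize}
One obtains $\pi$ from tubular coordinates along the arc, built from a frame of $E$ containing $\dot\gamma_i$ and a frame of a complement to $E$ extending $\Pi_{i-1}$. For $i=1$ take $\pi=w$.

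Let $Y_i$ be a section of $E$ with $d\pi(Y_i)=e$ near $\gamma_i$. Near $\gamma_i$, its flow takes fibers of $\pi$ to fibers of $\pi$. Hence $d\phi^s_{Y_i}(\Pi_{i-1})$ is a complement to $E$ for $0\le s\le1$. Put $\Pi_i=d\phi^1_{Y_i}(\Pi_{i-1})$ and continue.

Write $\Phi_i=\phi^1_{Y_i}\circ\dots\circ\phi^1_{Y_1}$ and $\Phi_0=\mathrm{id}$. The map
\[
(z,\tau,s)\longmapsto\big(\phi^s_{Y_i}\circ\Phi_{i-1}(z,0,\tau),\ \tau\big)\in M\times\R
\]
is injective on the compact segment $\{(z(x),\tau_a)\}\times[0,1]$, and it is an immersion at the points of this segment. It is therefore an embedding near the segment.

It follows that there are a closed ball $Z_x$ centered at $z(x)$ and a number $\delta_x>0$ with the following properties. For every $\tau$ close to $\tau_a$, the set $P=(Z_x\cap Z_a)\times\{0\}\times\{\tau\}$ satisfies:
\begin{enumerate}
\item[(a)] for each $i$, all hypotheses of Proposition~\ref{prop-slide}, including the one on $V$, hold for $Y_i$ and $\Phi_{i-1}(P)$, and the trace lies in $\Omega$;
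\item[(b)] the first trace lies in the chart of $S_a$, meets $\{y=0\}$ only in $P$, and is at distance at least $\delta_x$ from $T\setminus T_a$;
\item[(c)] the other traces are at distance at least $\delta_x$ from $T$;
\item[(d)] $\Phi_l(P)\subset V$.
\end{enumerate}

For $x\in T_a\setminus K$ we only choose $Z_x$ so small that $P$ misses $K$ for all $\tau$ close to $\tau_a$, and we put $\delta_x=1$.

\medskip\noindent
\emph{Step 3: refining the screens.} For each $a$ choose finitely many points $x\in T_a$ such that the interiors of the $Z_x$ cover $Z_a$. Replace $S_a$ by the screens
\[
(Z_x\cap Z_a)\times D_a\times\{\tau_x\},
\]
where the levels $\tau_x$ are distinct and close to $\tau_a$. Denote their axes by $P_x$.

If all the $\tau_x$ were equal to $\tau_a$, the interiors of these screens would cover the interior of $S_a$. Hence, for levels close enough to $\tau_a$, the new screens are pairwise disjoint and still block $\overline\Omega$. We also take the levels so close that each $P_x$ lies in the $\delta$-neighborhood of its old axis $T_a$, where $\delta$ is half the minimum of the finitely many $\delta_x$. By (b) and (c), the traces belonging to $P_x$ then miss all the other new axes.

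Let $\cU$ be the neighborhood of $E$ given by Proposition~\ref{prop-funnel} for the new screens and the compact set $\overline\Omega$.

\medskip\noindent
\emph{Step 4: conclusion.} Order the chosen points $x$ that lie in $K$. For each of them in turn, apply Proposition~\ref{prop-slide} successively to $Y_1,\dots,Y_l$. Take the supports in $\Omega$ and disjoint from all new axes other than $P_x$. This gives a finite list of diffeomorphisms $g^{(1)},\dots,g^{(m)}$, each mapping $V$ into $V$. Put $G=g^{(m)}\circ\dots\circ g^{(1)}$.

We choose the parameters $\nu$ in this order so that $G^*E\in\cU$. This is possible by induction. If $G_j=g^{(j)}\circ\dots\circ g^{(1)}$ satisfies $G_j^*E\in\cU$, then $G_j^*(g_\nu^*E)\in\cU$ for large $\nu$. The positions of the axes after each slide do not depend on these choices.

If $x\in K$, then $P_x$ is fixed by the slides of the earlier points, is carried into $V$ by its own slides, and remains in $V$ afterwards. If $x\notin K$, then $P_x$ is fixed by $G$ and misses $K$. Thus $K'=G^{-1}(K)$ is a compact subset of $\Omega$ disjoint from all the new axes.

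Proposition~\ref{prop-funnel}, applied to $E'=G^*E$ and $K'$, gives a function $H'$ with $dH'|_{E'}\ne0$ on $K'$. The function $H=H'\circ G^{-1}$ satisfies (A). \qed

\section{Submanifolds of symplectic manifolds -- proofs}\label{sec-sympl}

\subsection{Proofs of Theorem~\ref{thm-sympl} and Corollary~\ref{cor-stable}}\label{subsec-pf-sympl}

Extend the subbundle $TN^\omega\subset TM|_N$ to a distribution $E$ on a tubular neighborhood of $N$. The form $\omega$ identifies $E|_N$ with the conormal bundle of $N$. So $E|_K$ has a nowhere vanishing section exactly when the normal bundle has one over $K$. Also, for $x\in N$,
\[
X_H(x)\in T_xN\iff dH|_{E_x}=0 .
\]

Every section of the conormal bundle equals $dF$ along $N$ for some compactly supported $F$ vanishing on $N$. Thus the sections of $E|_N$ are exactly the restrictions to $N$ of the fields $X_F$ with $F|_N=0$. By uniqueness of trajectories, two complete vector fields which agree on $N$ have the same invariant subsets in $N$. Lemma~\ref{lem-basic} therefore gives $\core(N,K)=\core_E(K)$. Theorem~\ref{thm-sympl} now follows from Theorem~\ref{thm-distr}, applied in the tubular neighborhood.

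For $N\times S^1$ we can use the distribution $E\oplus\R\partial_\theta$, where $\theta$ is the coordinate on $S^1$. It has the nowhere vanishing section $\partial_\theta$. The set $\core(N)\times S^1$ is saturated, by Lemma~\ref{lem-step} applied to $\partial_\theta$ and local frames of $E$. Any other point of $N\times S^1$ can leave $N\times S^1$ along an $E$-path in the first factor. Hence $\core(N\times S^1)=\core(N)\times S^1$, and the corollary follows. \qed

\subsection{Proof of Proposition~\ref{prop-brackets}}\label{subsec-pf-brackets}

If a function $G$ vanishes on $\core(N)$ and $F|_N=0$, then $\{F,G\}$ vanishes on $\core(N)$, since the core is invariant under $X_F$. By induction, $\core(N)\subset N^{(\infty)}$.

In the analytic case we use a standard argument (cf.\ \cite{Na}). Let $G_1,\dots,G_k$ be local analytic defining functions of $N$. Let $\mathcal B$ consist of the $G_i$ and all their brackets of the form \eqref{eq-brackets}. Every $F$ vanishing on $N$ is locally of the form $\sum a_iG_i$ with smooth $a_i$. By the Leibniz rule, the ideal generated by $\mathcal B$ is preserved by $\{F,\cdot\}$. Hence $N^{(\infty)}$ is locally the common zero set of $\mathcal B$.

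Consider a trajectory of $\sum c_iX_{G_i}$, with constant $c_i$, starting in $N^{(\infty)}$. Along it every element of $\mathcal B$ is an analytic function of time with zero Taylor series. So the trajectory stays in $N^{(\infty)}$. By Lemma~\ref{lem-step}, the same holds for $\sum a_iX_{G_i}$, which agrees with $X_F$ on $N$. The compact set $N^{(\infty)}$ is thus invariant under every such $X_F$, and it lies in the core. \qed

\subsection{Proof of Theorem~\ref{thm-packing}}\label{subsec-pf-packing}

\noindent\textbf{Proof of part (B).} We use a theorem of Ziltener \cite{Z}, which extends one of Moser \cite{Mo}. Let $C$ be a non-empty closed coisotropic submanifold of a symplectic manifold. If a Hamiltonian flow $(\phi^s)_{0\le s\le1}$ is sufficiently $C^0$-close to the identity, then $\phi^1$ maps some point of $C$ into its own characteristic leaf. In particular, $\phi^1(C)\cap C\ne\emptyset$.

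Suppose that $N\supset C$ has an uncountable packing, generated by time-dependent Hamiltonians $H_\alpha$. Uncountably many of them are supported in one compact set. The space of such Hamiltonians is separable in the $C^2$-norm. Hence there is a sequence $H_{\alpha_\nu}\to H_\alpha$ with $\alpha_\nu\ne\alpha$. The Hamiltonian flows $(\phi^s_{H_\alpha})^{-1}\circ\phi^s_{H_{\alpha_\nu}}$ converge uniformly to the identity. So $\phi^1_{H_{\alpha_\nu}}(C)$ meets $\phi^1_{H_\alpha}(C)$ for large $\nu$, a contradiction. \qed

\medskip
\noindent\textbf{Proof of parts (C) and (D).} Put $k=2n-m$, so that $2\le k\le n-1$. On $T^*\T^k\times\C^{n-k}$ use coordinates $(q,p,\zeta)$, where $\zeta_j=x_j+iy_j$. For a smooth function $f$ on $\C^{n-k}$ let
\[
N_f=\big\{\,p_1=f(\zeta),\quad p_2^2+|\zeta|^2=1,\quad p_j=0\ \text{ for }3\le j\le k\,\big\}.
\]
These $k$ equations have independent differentials. Hence $N_f\cong\T^k\times S^{2(n-k)}$ is a closed connected $m$-dimensional submanifold with trivial normal bundle.

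Any bounded open subset of $T^*\T^k\times\C^{n-k}$ embeds symplectically in $\C^n$ by means of action-angle coordinates. After a homothety it fits in a Darboux ball of $M$. Rescaling the symplectic form affects none of the properties considered here, so we may regard $N_f$ as a submanifold of $M$.

For (C) take $f=x_1(|\zeta|^2-1/4)$. The Poisson bracket of the first two defining functions is a non-zero constant multiple of $y_1(|\zeta|^2-1/4)$. Thus $N_f$ is not coisotropic. On the other hand, it contains the closed coisotropic submanifold
\[
\big\{p=(0,\sqrt3/2,0,\dots,0),\ |\zeta|=1/2\big\}.
\]
By part (B), it has no uncountable packing in $M$.

For (D) take $f=x_1^3$. The translates of $N_f$ in the direction of $x_1$ are pairwise disjoint, because $x_1\mapsto x_1^3$ is injective. The small translates are images of $N_f$ under the flow of a cut-off linear Hamiltonian, so they form an uncountable packing.

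Along the torus $\{p=(0,1,0,\dots,0),\ \zeta=0\}\subset N_f$, the conormal bundle of $N_f$ is spanned by $dp_1,\dots,dp_k$. There $TN_f^\omega$ is the tangent bundle of the torus. Hence the torus lies in $\core(N_f)$, and $N_f$ is not infinitesimally displaceable by Theorem~\ref{thm-intro}. \qed

\end{document}
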